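\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fM}{\mathfrak{M}}\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\ve}{\varepsilon}\newcommand{\res}{\operatorname{res}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{btheorem}{Theorem}

\title{\textbf{A reciprocity law for all analytic $(\varphi_L,\Gamma_L)$-modules over Lubin-Tate extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Schneider and Venjakob computed the Iwasawa pairing for the Lubin-Tate $(\varphi_L,\Gamma_L)$-module of an analytic crystalline representation. We prove their reciprocity law for every $L$-analytic $(\varphi_L,\Gamma_L)$-module over the Robba ring, and in affinoid families. The crystalline comparison isomorphism is replaced by a canonical Mellin transform, which is given by a universal series and converges on the characters of large weight. This transform is meromorphic precisely for de Rham modules.
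\end{abstract}

\tableofcontents

\section{Introduction}

An explicit reciprocity law describes a pairing of cohomological origin by means of linear algebra and power series. The model in Iwasawa theory is the law conjectured by Perrin-Riou \cite{PR} and proved by Colmez \cite{Co1}, which compares the Iwasawa pairing of a crystalline representation with crystalline duality. Schneider and Venjakob \cite{SV} found its analogue for a Lubin-Tate extension of a finite extension $L/\Q_p$, with Galois group $\Gamma=\Gamma_L$. Let $\pi$ be the prime element defining this extension and $q$ the cardinality of the residue field of $L$. To an $L$-analytic $(\varphi_L,\Gamma_L)$-module $M$ over the Robba ring $\cR$, with dual $\check M=\operatorname{Hom}(M,\Omega^1_\cR)$, they attach a pairing
\[
\{\;,\;\}^0_{Iw}:\check M^{\psi=0}\times M^{\psi=0}\longrightarrow \cR(\Gamma)
\]
with values in the Robba ring of the character variety $\fX^\times$ of $\Gamma$. If $M$ comes from a \emph{crystalline} representation, then $M[1/t]\cong\cR[1/t]\otimes D_{cris,L}$, where $t$ is the Lubin-Tate logarithm up to a constant. In this case their abstract reciprocity law \cite[Thm.\ 4.5.32]{SV} reads
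\begin{equation}\label{f:SV}
\frac{q-1}{q}\{\nabla x,y\}^0_{Iw}=[x,y]_{D_{cris,L}} .
\end{equation}
Here $\nabla$ is the standard generator of $\operatorname{Lie}(\Gamma)$, and $x$, $y$ must in addition lie in $\cR^{\psi=0}\otimes D_{cris,L}$ for the respective representations. They deduce that their regulator map is adjoint to the big exponential map of Berger and Fourquaux \cite{BF}. They also ask, at the end of their \S4.5, whether the pairings extend to $M[1/t]$ after a suitable localization of $\cR(\Gamma)$.

The left hand side of \eqref{f:SV} exists for every $L$-analytic $M$. The aim of this article is to compute it in this generality. We allow the coefficients of $\cR$ to be any affinoid algebra.

The part of $\cR(\Gamma)\otimes D_{cris,L}$ will be played by $M$ itself, transported to $\fX^\times$. View the open unit disk $\bB$ as the character variety of $o_L$, and let $e_n:\fX^\times\to\bB$ send $\chi$ to $\chi(\exp(\pi^n\,\cdot\,))$. Because of the Frobenius structure the pullback $M^\times:=e_n^*M$ does not depend on $n\gg0$. Let $w$ be the weight function on $\fX^\times$. We introduce the rings $\cS\supseteq\cR[1/t]$ and $\cS(\Gamma)\supseteq\cR(\Gamma)$ of holomorphic functions which are defined where $|t|$, resp.\ $|w|$, is sufficiently large.

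\begin{btheorem}[Theorem \ref{thm:Mellin}]
For every $L$-analytic $(\varphi_L,\Gamma_L)$-module $M$ there are canonical isomorphisms of $\cS(\Gamma)$-modules
\[
\cS(\Gamma)\otimes_{\cR(\Gamma)}M^\times\xrightarrow[\cong]{\ \fM\ }(\cS\otimes_\cR M)^{\psi=0}\xleftarrow[\cong]{\ \ \ }\cS(\Gamma)\otimes_{\cR(\Gamma)}M^{\psi=0}.
\]
\end{btheorem}

The \emph{Mellin transform} $\fM$ is explicit. It is built from the series $\sum_k(\pi^n/t)^kP_k(\nabla)$, where $P_k$ is the polynomial interpolating the Stirling numbers $S(N,N-k)$. Via $\fM$, evaluation $\check M\times M\to\Omega^1_\cR$ induces a pairing $[\;,\;]_M$ on the kernels of $\psi$. For crystalline representations this pairing extends $[\;,\;]_{D_{cris,L}}$ (Prop.\ \ref{prop:cris}). Our main result is the following.

\begin{btheorem}[Theorem \ref{thm:rec}]
For every $L$-analytic $(\varphi_L,\Gamma_L)$-module $M$ and all $x\in\check M^{\psi=0}$, $y\in M^{\psi=0}$ we have
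\[
\frac{q-1}{q}\{\nabla x,y\}^0_{Iw}=[x,y]_M .
\]
Both pairings, and this identity, extend to $\check M[1/t]^{\psi=0}\times M[1/t]^{\psi=0}$ with values in $\cS(\Gamma)$.
\end{btheorem}

The module $M$ need not be \'etale, de Rham, Hodge-Tate or trianguline. The one remaining hypothesis, analyticity, is necessary for the left hand side to be defined (Remark \ref{rem:an}). The last sentence of the theorem, refined in Cor.\ \ref{cor:question}, answers the question of \cite{SV}. It is natural to ask whether an algebraic localization of $\cR(\Gamma)$ could take the place of $\cS(\Gamma)$ in Theorem 1. This happens exactly for de Rham modules.

\begin{btheorem}[Theorem \ref{thm:dR}]
With coefficients in $\Cp$, the transform $\fM$ is defined over the total ring of fractions of $\cR(\Gamma)$ if and only if $M$ is de Rham. In that case it suffices to invert finitely many of the elements $w-j$, $j\in\Z$.
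\end{btheorem}

As an application we obtain in section \ref{sec:app} a regulator map and a reciprocity formula in Perrin-Riou's form for all $L$-analytic modules. The adjointness theorem \cite[Thm.\ 5.2.1]{SV} is a special case.

Since \cite{SV}, Sano and Venjakob \cite{SaV1,SaV2} have extended the interpolation properties of Lubin-Tate regulator maps, $\epsilon$-isomorphisms have been constructed in rank one \cite{MSVW}, and finiteness theorems have been proved in \cite{Ste1,Ste2,ScSt}. To our knowledge these works do not extend \eqref{f:SV} to general modules. The closest earlier result is cyclotomic. Colmez \cite{Co2,Co3} has a reciprocity law for all \'etale $(\varphi,\Gamma)$-modules over Fontaine's ring, based on operations which are defined as limits of Riemann sums. The idea of taking the direct image of a $(\varphi,\Gamma)$-module along a local diffeomorphism is his, and our series is a version of it over the Robba ring. Analytic functions of the connection of a de Rham module appear in \cite{RJ}. The perturbation argument in Lemma \ref{lem:conv} follows \cite{KPX} and \cite{SV}. Theorem 1 also resembles the stationary phase formula for formal Mellin transforms \cite{GS,GL}.

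\section{Notation}

We normalize $|\pi|=q^{-1}$. The Lubin-Tate group is identified with $\bB$, with coordinate $Z$ and multiplications $[a]$. We let $\sigma_a\in\Gamma$ correspond to $a\in o_L^\times$ and $\Gamma_n$ to $1+\pi^no_L$. We fix $n_0\geq1$ such that $a\mapsto\sigma_{\exp(\pi^na)}$ is an isomorphism $o_L\cong\Gamma_n$ for all $n\geq n_0$. We drop the index $L$ from $\varphi_L$ and $\psi_L$; as in \cite{SV}, $\psi\circ\varphi=q/\pi$.

We work over a complete subfield $K\subseteq\Cp$ containing $L$ and the period $\Omega$ of \cite{ST}. Then $\bB$ is the variety $\fX$ of locally $L$-analytic characters of $o_L$. (The case of $\fX$ over smaller fields in \cite{SV} reduces to this one by base change, cf.\ \cite[\S4.2.3]{SV}.) We put
\[
t:=\Omega\log_{LT}(Z),\qquad \partial:=d/dt,\qquad \eta(a):=\exp(at)\quad(a\in o_L),
\]
so that $\eta(a)$ is evaluation of characters at $a$. The functions on $\fX^\times$ form the distribution algebra $D(\Gamma,K)\supseteq\Gamma$. We write $w$ for $\nabla\in D(\Gamma,K)$ when it is viewed as a function. For $n\geq n_0$ the map $e_n$ is finite \'etale, and
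\begin{equation}\label{f:en}
e_n^*\eta(a)=\sigma_{\exp(\pi^na)},\qquad e_n^*t=\pi^nw,\qquad e_{n+1}=[\pi]\circ e_n .
\end{equation}

Throughout, $A$ is an affinoid $K$-algebra. By $\cO(V)$ we mean the functions on $V\times\operatorname{Sp}A$, and likewise for vector bundles on $V$. For an interval $J$ with end points in $q^\Q$ put $\bB_J:=\{|Z|\in J\}$. Then $\cR=\varinjlim_{r\to1}\cO(\bB_{[r,1)})$ and $\cR(\Gamma)=\varinjlim_{r\to1}\cO(e_{n_0}^{-1}\bB_{[r,1)})$.

A $(\varphi_L,\Gamma_L)$-module $M$ over $\cR$ is the base change of a finitely generated projective module $M_0$ over some $\cO(\bB_{[r,1)})$, with Frobenius structure and commuting continuous $\Gamma$-action. For $V\subseteq\bB_{[r,1)}$ we put $M(V):=\cO(V)\otimes M_0$. \textbf{All modules are assumed to be $L$-analytic.} Thus there is an operator $\nabla$, commuting with $\varphi$ and $\Gamma$, such that $\nabla(fm)=t\partial(f)m+f\nabla m$ and such that, for $J$ closed, $\sigma_a=\exp(\log(a)\nabla)$ on $M(\bB_J)$ for all $a$ near $1$. On $M[1/t]$ we put $\partial:=t^{-1}\nabla$.

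We take $r$ so close to $1$ that $[\pi]^{-1}\bB_J=\bB_{J^{1/q}}$ for $J\subseteq[r,1)$, and such that $|t|\geq1$ on $\{|Z|=r\}$. We put $I:=[r,r^{1/q}]$. By a \textbf{circle} we always mean a set $\{|Z|=\rho\}$ with $\rho\geq r$ \textbf{on which $t$ has no zero}. On a circle $|t|$ is constant and $\geq1$, and the preimage of a circle under $[\pi]$ is a circle.

For $\Gamma$-stable admissible open $V\subseteq\bB_{[r,1)}$ we have, by \cite[Prop.\ 4.1.11]{SV},
\begin{equation}\label{f:dec}
\cO(e_n^{-1}V)=\Z[\Gamma]\otimes_{\Z[\Gamma_n]}e_n^*\cO(V),\qquad
M([\pi^n]^{-1}V)=\bigoplus_{a\in o_L/\pi^n}\eta(a)\varphi^nM(V).
\end{equation}
The first formula holds for any admissible open $V\subseteq\bB$. The kernel of $\psi$ is the sum over the units $a$, whence
\begin{equation}\label{f:psi}
M([\pi^n]^{-1}V)^{\psi=0}=\Z[\Gamma]\otimes_{\Z[\Gamma_n]}\eta(1)\varphi^nM(V).
\end{equation}
We write elements of $e_n^*M=\cR(\Gamma)\otimes_{e_n^*,\cR}M$ as sums of $\lambda\otimes_nm$. By \eqref{f:en} the rule $\lambda\otimes_{n+1}m=\lambda\otimes_n\varphi(m)$ identifies all these modules. We denote the result by $M^\times$.

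\section{The Mellin transform for $(\varphi_L,\Gamma_L)$-modules}

\subsection{Localizing the Robba rings}

For $\nu\in\Z$ let $\bY_\nu:=\{|t|\geq q^\nu\}\subseteq\bB$ and $\bY^\times_\nu:=\{|w|\geq q^\nu\}\subseteq\fX^\times$. Then $[\pi^n]^{-1}\bY_\nu=\bY_{\nu+n}$ and $e_n^{-1}\bY_\nu=\bY^\times_{\nu+n}$. We define
\[
\cS:=\varinjlim_{\nu\to\infty}\cO(\bY_\nu),\qquad \cS(\Gamma):=\varinjlim_{\nu\to\infty}\cO(\bY^\times_\nu).
\]
As $t$ and $w$ are bounded on affinoids, these are algebras over $\cR[1/t]$ and $\cR(\Gamma)$, respectively. Every nonzero element of $K[w]$ is a unit in $\cS(\Gamma)$. We put $M_\cS:=\cS\otimes_\cR M$ and $M^\times_\cS:=\cS(\Gamma)\otimes_{\cR(\Gamma)}M^\times$.

\begin{lemma}\label{lem:id}
Let $C$ be a circle. An element of $\cS$, resp.\ $\cS(\Gamma)$, which vanishes on $[\pi^n]^{-1}C$, resp.\ $e_n^{-1}C$, for all large $n$ is zero. Moreover $\cR[1/t]\subseteq\cS$ and $\cR(\Gamma)\subseteq\cS(\Gamma)$.
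\end{lemma}
\begin{proof}
Over $\Cp$ the affinoid $\bY_\nu\cap\bB_{[0,s]}$ is a closed disk from which finitely many open disks around the zeros of $t$ have been removed. So it is smooth and connected. Hence restriction from $\bY_\nu$ to any circle inside $\bY_\nu$ is injective if $A=K$. The same follows for general $A$ by expanding in a Schauder basis of $A$. This settles the case of $\cS$. For $\cS(\Gamma)$ use \eqref{f:dec} together with $\bY_\nu^\times=e_n^{-1}\bY_{\nu-n}$ and $C\subseteq\bY_{\nu-n}$ for $n\geq\nu$. The inclusions hold because a Laurent series is determined by its restriction to a circle.
\end{proof}

\subsection{Some formal identities}

Let $W$ be the algebra of differential operators with coefficients in $\Q[t^{\pm1}]$. In $W$ we have $\nabla=t\partial$ and $t^j\partial^j=(\nabla)_j$, where $(X)_j:=X(X-1)\cdots(X-j+1)$. Let $*$ be the anti-involution with $t^*=t$ and $\nabla^*=-\nabla$. For $D\in W$ let $D^{[a]}=\sum_ka^kD^{(k)}$ be the result of replacing $\partial$ by $\partial+a$. The Leibniz rule says that, on any module with connection,
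\begin{equation}\label{f:Leibniz}
D(fm)=\sum_k\partial^k(f)\,D^{(k)}m .
\end{equation}
With a central variable $\ve$ and $\beta(a):=(\exp(\ve a)-1)/\ve$ we define
\begin{align*}
E=E(\ve)&:=\sum_{j\geq0}\frac{t^j}{j!}\big(\beta(\partial)-\partial\big)^j\in W[[\ve]],\\
G(a)&:=\exp\big((\beta(a)-a)t\big)\exp(\ve a\nabla)=\sum_{i,k}G_{i,k}\,\ve^ia^k\in W[a][[\ve]].
\end{align*}
Write $\frac1{j!}(\exp(X)-1-X)^j=\sum_{k\geq j}c_{j,k}X^{j+k}$. Then $(j+k)!\,c_{j,k}$ is an integer: it counts the partitions of a set with $j+k$ elements into $j$ blocks of size at least two. Expanding gives
\begin{equation}\label{f:E}
E=\sum_{k\geq0}\ve^k\sum_{j=0}^kc_{j,k}\,t^j\partial^{j+k}=\sum_{k\geq0}\Big(\frac\ve t\Big)^kP_k(\nabla),\qquad P_k(X):=\sum_{j=0}^kc_{j,k}(X)_{j+k}.
\end{equation}
Thus $P_0=1$, $\deg P_k\leq2k$ and $(2k)!\,P_k\in\Z[X]$, while $P_k(0)=P_k(k)=0$ for $k\geq1$. In the same way $G_{0,0}=1$, $G_{i,k}=0$ for $k>2i$, and $(2i)!\,G_{i,k}$ is a $\Z$-linear combination of monomials $t^j\nabla^l$ with $j,l\geq0$ and $j+l\leq i$. Note that no negative power of $t$ occurs in $G(a)$.

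\begin{lemma}\label{lem:formal}
We have
\begin{itemize}
\item[i.] $E^{[a]}=G(a)E$;
\item[ii.] $E\,t=(t+\ve\nabla)E=t\,E\exp(\ve\partial)$;
\item[iii.] $E(-\ve)^*E(\ve)=1$, i.e., $E^{-1}=\sum_k(-\ve/t)^kP_k(k-\nabla)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b$ be another variable. The algebra $W[a][[\ve]]$ acts on $\Q[a,b,t^{\pm1}][[\ve]]\cdot e^{bt}$, and an operator is determined by its value on $e^{bt}$. For $g\in b+\ve\Q[a,b][[\ve]]$ put $e^{gt}:=\exp((g-b)t)e^{bt}$, so that $\partial e^{gt}=ge^{gt}$. By definition
\[
Ee^{bt}=e^{\beta(b)t},\qquad E^{[a]}e^{bt}=e^{(\beta(a+b)-a)t}.
\]
From $\exp(\ve a\nabla)=\sum_j(\exp(\ve a)-1)^jt^j\partial^j/j!$ we get $\exp(\ve a\nabla)e^{gt}=e^{\exp(\ve a)gt}$. So i.\ is the identity $\beta(a+b)=\beta(a)+\exp(\ve a)\beta(b)$.

The coefficient of $a$ in i.\ is $Et-tE=\ve\nabla E$, which is the first equality in ii. Applied to $e^{bt}$, the second one becomes $1+\ve\beta(b)=\exp(\ve b)$.

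Replace $\ve$ by $-\ve$ in ii.\ and apply $*$. This gives $tE(-\ve)^*=E(-\ve)^*(t+\ve\nabla)$. Hence $E(-\ve)^*E(\ve)$ commutes with $t$, and so it is multiplication by an element of $\Q[t^{\pm1}][[\ve]]$. Both $E(\ve)$ and $E(-\ve)^*=\sum_k(-\ve/t)^kP_k(k-\nabla)$ fix the function $1$, since $P_k(0)=P_k(k)=0$ for $k\geq1$. Therefore this element is $1$.
\end{proof}

Assertion iii.\ is a form of the classical duality between the Stirling numbers of the two kinds, for which see \cite{Kn}.

\subsection{Convergence}

The series $E$ has poles of unbounded order at the zeros of $t$. The point of the next lemma is that $E(\pi^n)$ converges as soon as $|\pi^n/t|$ lies below a bound which is \emph{independent of $n$}.

\begin{lemma}\label{lem:conv}
Let $J\subseteq[r,1)$ be a closed interval, possibly a point, whose end points define circles. There is $\nu_0\geq n_0$ with the following property. Let $n\geq\nu\geq\nu_0$, $\ve=\pi^n$, and let $U$ be either $\bB_J\cap\bY_{\nu-n}$ or a boundary circle of $\bB_J$. Then:
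\begin{itemize}
\item[i.] The series $E(\pm\ve)$ converge to $A$-linear automorphisms of $M(U)$.
\item[ii.] The action $f\star m:=E(fE^{-1}m)$ of $\cO(U)$ on $M(U)$ restricts to a continuous action of $\cO(\bB_J)$ on $M(\bB_J)$. For these actions $M(\bB_J)$ is projective, generated by a number of elements independent of $n$, and $\cO(U)\otimes_{\cO(\bB_J),\star}M(\bB_J)\cong M(U)$.
\item[iii.] $\eta(a)\star m=\eta(\beta(a))\,\sigma_{\exp(\ve a)}(m)$ for $a\in o_L$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $R:=\cO(\bB_J)$, with a submultiplicative Banach norm, and $N:=M(\bB_J)$. As $U$ contains a circle, $N$ injects into $N(U):=M(U)$. Assertions i.\ and ii.\ involve only the operator $\nabla$. To prove them we may add to $N$ a projective complement, equipped with any operator $\nabla$ satisfying the Leibniz rule. So let $N$ be free with basis $m_1,\dots,m_s$ and the maximum norm. We will show that the $m_i$ are also a basis for the $\star$-action, on both $N$ and $N(U)$. A boundary circle has the form $\bB_{J'}\cap\bY_{\nu-n}$ with $J'$ a point, so it suffices to treat $U=\bB_J\cap\bY_{\nu-n}$.

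Let $B\geq1$ bound the norm of $t\in R$ and the operator norms of $\partial$ on $R$ and $\nabla$ on $N$. Choose $\nu_0$ such that $\theta:=q^{-\nu_0}B^3|p|^{-2}<1$. We give
\[
\cO(U)=R\langle X\rangle/(tX-\pi^{n-\nu}),\qquad N(U)=N\langle X\rangle/(tX-\pi^{n-\nu})
\]
the residue norms. The operator $\nabla$ on $N(U)$ lifts to $N\langle X\rangle$ by $X^km\mapsto X^k(\nabla-k)m$. Hence its norm is at most $B$, for all $n$ and $\nu$. Moreover $\ve/t=\pi^\nu X$ has norm at most $q^{-\nu}$. Since $|(2k)!|\geq|p|^{2k}$, we obtain $\|(\ve/t)^kP_k(\nabla)\|\leq\theta^k$. This proves i., with $\|E^{\pm1}-1\|\leq\theta$. It follows that
\begin{equation}\label{f:close}
\|f\star m-fm\|\leq\theta\,\|f\|\,\|m\|
\end{equation}
for $f\in\cO(U)$ and $m\in N(U)$.

Now let $f\in R$. On both $N$ and $N(U)$ we have
\[
\|\ve^i\partial^k(f)G_{i,k}\|\leq|\ve|^iB^{2i}\,\|f\|\,B^i|p|^{-2i}\leq\theta^i\|f\|.
\]
Thus we may apply \eqref{f:Leibniz} and Lemma \ref{lem:formal}.i to each power of $\ve$ and then sum. We find
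\begin{equation}\label{f:star}
f\star m=\sum_{i,k}\ve^i\,\partial^k(f)\,G_{i,k}\,m .
\end{equation}
Consequently the $\star$-action of $R$ preserves $N$, and \eqref{f:close} also holds for the norms of $R$ and $N$. So the map $(f_i)\mapsto\sum f_i\star m_i$ differs from the isometry $(f_i)\mapsto\sum f_im_i$ by a map of norm $\leq\theta<1$, over both $R$ and $\cO(U)$. It is therefore bijective, which proves ii.

For $f=\eta(a)$ formula \eqref{f:star} reads $\eta(a)\star m=\eta(a)G(a)m$. The first factor of $G(a)$ converges to $\eta(\beta(a)-a)$. After enlarging $\nu_0$, the second one equals $\sigma_{\exp(\ve a)}$ on $M(\bB_J)$. The same then holds on the dense subspace $M(\bB_J)[1/t]$ of $M(U)$, and iii.\ follows.
\end{proof}

\subsection{The structure of $M^{\psi=0}$}

We keep the notation of Lemma \ref{lem:conv}. Since $\exp(\ve a)=1+\pi^n\beta(a)$, part iii.\ gives
\[
\sigma_{\exp(\ve a)}\big(\eta(1)\varphi^n(m)\big)=\eta(1)\varphi^n\big(\eta(a)\star m\big).
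\]
Comparing \eqref{f:dec} and \eqref{f:psi} we obtain, for $V=\bB_J$ and $V=U$, a $\Gamma$-equivariant topological isomorphism
\begin{equation}\label{f:j}
\cO(e_n^{-1}V)\otimes_{\cO(V),\star}M(V)\xrightarrow{\ \cong\ }M([\pi^n]^{-1}V)^{\psi=0},\qquad\gamma\otimes m\mapsto\gamma\big(\eta(1)\varphi^n(m)\big).
\end{equation}
We use it to make the right hand side into an $\cO(e_n^{-1}V)$-module. Composing with $E$ we get the $\cO(e_n^{-1}U)$-linear isomorphism
\begin{equation}\label{f:Mn}
\fM_n:M^\times(e_n^{-1}U)\xrightarrow{\ \cong\ }M([\pi^n]^{-1}U)^{\psi=0},\qquad
\gamma\otimes_nm\mapsto\gamma\big(\eta(1)\varphi^n(E(\pi^n)m)\big).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $C$ be a circle and $C':=[\pi]^{-1}C$. For large $n$ the map $\fM_n$ for $C'$ coincides with the map $\fM_{n+1}$ for $C$.
\end{lemma}
\begin{proof}
Since $\varphi(t)=\pi t$, formula \eqref{f:E} gives $\varphi\circ E(\pi^{n+1})=E(\pi^n)\circ\varphi$. So the two maps agree on $1\otimes_{n+1}m=1\otimes_n\varphi(m)$ for $m\in M(C)$. Both are $\Gamma$-equivariant, and the $\Gamma$-translates of these elements span the source.
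\end{proof}

Part i.\ of the next theorem is known (\cite[Thm.\ 4.3.21]{SV}, and \cite{Ste1} for families). We include it because we need its local description.

\begin{theorem}\label{thm:Mellin}
Let $M$ be any $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR$.
\begin{itemize}
\item[i.] The $\Gamma$-action on $M^{\psi=0}$ extends to a separately continuous action of $\cR(\Gamma)$, for which $M^{\psi=0}$ is finitely generated projective.
\item[ii.] There is a unique bijection $\fM:M^\times_\cS\to M_\cS^{\psi=0}$ such that, for each $z\in M_\cS^\times$ and each circle $C$, we have $\fM(z)=\fM_n(z)$ on $[\pi^n]^{-1}C$ for all large $n$. It commutes with base change in $A$ and with $(\varphi,\Gamma)$-equivariant $\cR$-linear maps $M[1/t]\to M'[1/t]$.
\item[iii.] The $\cS(\Gamma)$-action on $M_\cS^{\psi=0}$ obtained through $\fM$ extends the action in i., the element $w$ acts as $\nabla$, and $\cS(\Gamma)\otimes_{\cR(\Gamma)}M^{\psi=0}\cong M_\cS^{\psi=0}$.
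\end{itemize}
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:conv} with $J=I$ and a large $\nu$. The affinoids $e_n^{-1}\bB_I$, $n\geq\nu$, form an admissible covering of $e_\nu^{-1}\bB_{[r,1)}$. Only consecutive ones meet, and their intersection is $e_n^{-1}([\pi]^{-1}C)=e_{n+1}^{-1}C$ with $C=\{|Z|=r\}$. By \eqref{f:j} and Lemmas \ref{lem:conv}.ii and \ref{lem:glue}, the modules $M([\pi^n]^{-1}\bB_I)^{\psi=0}$ glue to a vector bundle $\mathcal F$ on $e_\nu^{-1}\bB_{[r,1)}$. Its global sections are $M([\pi^\nu]^{-1}\bB_{[r,1)})^{\psi=0}$.

A vector bundle on $\bB_{[r,1)}$ which needs only a bounded number of generators on the annuli $[\pi^k]^{-1}\bB_I$ is the sheaf attached to its module of global sections, and this module is finitely generated projective. This is \cite[Prop.\ 2.2.7]{KPX}, whose proof does not depend on the base field. We apply it to $e_{\nu*}\mathcal F$, recall that $e_\nu$ is finite \'etale, and let $\nu\to\infty$. This proves i.

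Put $D:=\bB_{[r,1)}\cap\bY_0$ and $U_n:=\bB_I\cap\bY_{\nu-n}$. The sets $e_n^{-1}U_n$, $n\geq\nu$, cover $e_\nu^{-1}D$, and the sets $[\pi^n]^{-1}U_n$ cover $[\pi^\nu]^{-1}D$. The overlaps are the same as before. By Lemma \ref{lem:conv}.ii we have $\mathcal F(e_n^{-1}U_n)=M([\pi^n]^{-1}U_n)^{\psi=0}$, and by Lemma \ref{lem:glue} the $\fM_n$ glue. We obtain
\[
M^\times(e_\nu^{-1}D)\xrightarrow{\ \cong\ }M([\pi^\nu]^{-1}D)^{\psi=0}=\mathcal F(e_\nu^{-1}D)=\cO(e_\nu^{-1}D)\otimes\mathcal F(e_\nu^{-1}\bB_{[r,1)}).
\]
These maps are compatible with increasing $\nu$. The sets $[\pi^\nu]^{-1}D$ and $e_\nu^{-1}D$ are cofinal with the $\bY_\nu$ and $\bY_\nu^\times$. In the limit we therefore get $\fM$ and the isomorphism in iii.

The property in ii.\ holds by construction for circles in $\bB_I$, and then for all circles by Lemma \ref{lem:glue}. By Lemma \ref{lem:id} it determines $\fM$, even if required for a single circle. So $\fM$ does not depend on $r$, and it inherits the asserted compatibilities from \eqref{f:Mn}. Finally, Lemma \ref{lem:formal}.ii gives
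\[
\nabla\big(\eta(1)\varphi^n(Em)\big)=\eta(1)\varphi^n\big((t/\ve+\nabla)Em\big)=\eta(1)\varphi^n\big(E((t/\ve)m)\big).
\]
As $e_n^*(t/\ve)=w$, this says that $w$ acts as $\nabla$.
\end{proof}

For $A=K$ the action in i.\ is that of \cite{SV}, by the uniqueness in \cite[Thm.\ 4.3.21]{SV}.

\section{Pairings}

\subsection{The two pairings}

As in \cite{SV} we let $\Omega^1_\cR=\cR\,dt$ with $\varphi(dt)=dt$ and $\sigma_a(dt)=a\,dt$. For $x\in\check M$ and $y\in M$ we write $x(y)=\langle x,y\rangle dt$. The residue $\res(\sum a_iZ^idZ):=a_{-1}$ is $\Gamma$-invariant, and by \cite[Lemma 4.5.1]{SV} it satisfies
\begin{equation}\label{f:res}
\res(\varphi^n(f)dt)=(q/\pi)^n\res(f\,dt),\qquad \res(\eta(a)\varphi^n(f)dt)=0\ \text{ for }a\notin\pi^no_L .
\end{equation}
By density of the Laurent polynomials these facts also hold for functions $f$ on a circle. For an element $f=\sum_{\gamma\in\Gamma/\Gamma_n}\gamma\,e_n^*(f_\gamma)$, where $1$ is among the representatives $\gamma$, we put
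\[
\varrho_n(f):=\frac{q-1}q\Big(\frac q\pi\Big)^n\res(f_1\,dt).
\]
This makes sense on $\cO(e_n^{-1}C)$ for any circle $C$. It also makes sense on $\cR(\Gamma)$, where by \eqref{f:res} it does not depend on $n$ and is denoted by $\varrho$. The form $\varrho(fg)$ identifies $\cR(\Gamma)$ with its continuous $A$-linear dual; this follows from \eqref{f:dec} and residue duality for $\cR$ (\cite[\S1.3]{Ste2}). The \emph{Iwasawa pairing} of \cite[\S4.5.4]{SV} is defined by
\begin{equation}\label{f:Iw}
\varrho\big(f\cdot\{x,y\}^0_{Iw}\big)=\res\big((fx)(y)\big)\qquad\text{for all }f\in\cR(\Gamma).
\end{equation}

Let $\iota$ be the involution of $\cS(\Gamma)$ induced by $\gamma\mapsto\gamma^{-1}$. Since $\iota\circ e_n^*=e_n^*\circ\sigma_{-1}$, the formula
\[
(\lambda\otimes_nx,\ \mu\otimes_ny):=\lambda\,\iota(\mu)\,e_n^*\langle x,\sigma_{-1}y\rangle
\]
defines a perfect $\iota$-sesquilinear pairing $\check M_\cS^\times\times M_\cS^\times\to\cS(\Gamma)$. It is independent of $n$ because $\langle\varphi x,\varphi y\rangle=\varphi\langle x,y\rangle$. We put
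\begin{equation}\label{f:bracket}
[x,y]_M:=\sigma_{-1}\,w\cdot(\fM^{-1}x,\fM^{-1}y)\qquad\text{for }x\in\check M_\cS^{\psi=0},\ y\in M_\cS^{\psi=0}.
\end{equation}

\begin{proposition}\label{prop:cris}
Suppose that $M[1/t]=\cR[1/t]\otimes_LD$ for a finite dimensional $\varphi$-module $D$ with trivial $\Gamma$-action. For $\lambda,\mu\in\cR(\Gamma)$, $l\in D^*$ and $\delta\in D$ we have
\[
\Big[\lambda(\eta(1))\,l\,\frac{dt}t,\ \iota(\mu)(\eta(-1))\,\delta\Big]_M=\lambda\mu\,l(\delta).
\]
Hence, for a crystalline representation, $[\;,\;]_M$ extends the pairing $[\;,\;]_{D_{cris,L}}$ in \eqref{f:SV}.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:Mellin}.ii we may replace $M$ and $\check M$ by $\cR\otimes D$ and $\cR\otimes D^*\frac{dt}t$ when computing $\fM$. On their kernels of $\psi$ the ring $\cR(\Gamma)$ acts through the first factor, so we may assume that $\lambda=\mu=1$. As $\nabla$ kills $\delta$ and $l\,dt/t$, the operator $E$ fixes them. Hence
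\[
\fM^{-1}\Big(\eta(1)\,l\,\frac{dt}t\Big)=1\otimes_n\pi^n\varphi^{-n}(l)\frac{dt}t,\qquad
\fM^{-1}(\eta(-1)\delta)=\sigma_{-1}\otimes_n\varphi^{-n}(\delta).
\]
These two elements pair to $\sigma_{-1}e_n^*(\pi^n/t)\,l(\delta)=\sigma_{-1}w^{-1}l(\delta)$, which proves the formula. It is the formula by which $[\;,\;]_{D_{cris,L}}$ is defined in \cite[\S4.5.5]{SV}.
\end{proof}

\subsection{The general reciprocity formula}

\begin{lemma}\label{lem:local}
Let $C$ be a circle and $n$ large. For $x\in\check M([\pi^n]^{-1}C)^{\psi=0}$ and $y\in M([\pi^n]^{-1}C)^{\psi=0}$ we have
\[
\frac{q-1}q\res\big(x(y)\big)=\varrho_n\big(\sigma_{-1}\cdot(\fM_n^{-1}x,\fM_n^{-1}y)\big).
\]
\end{lemma}
\begin{proof}
Both sides are biadditive and invariant under the diagonal action of $\Gamma$. So we may assume that $x=\fM_n(1\otimes_nx')$ and $y=\fM_n(\sigma_{-a}\otimes_n\sigma_{-1}y')$, where $x'\in\check M(C)$, $y'\in M(C)$, and either $a=1$ or $a\not\equiv1\bmod\pi^n$. Put $\ve=\pi^n$. Since $\sigma_{-1}E(\ve)\sigma_{-1}=E(-\ve)$, we have
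\[
x(y)=\eta(1-a)\,\varphi^n\big\langle E(\ve)x',\ \sigma_aE(-\ve)y'\big\rangle\,dt .
\]
The right hand side of the assertion is $\varrho_n(\sigma_a^{-1}e_n^*\langle x',y'\rangle)$. If $a\not\equiv1$, both sides vanish by \eqref{f:res} and the definition of $\varrho_n$. If $a=1$, then \eqref{f:res} reduces us to
\begin{equation}\label{f:change}
\res\big(\langle E(\ve)x',E(-\ve)y'\rangle dt\big)=\res\big(\langle x',y'\rangle dt\big).
\end{equation}
For all $u\in\check M(C)$ and $v\in M(C)$ the form $(\nabla u)(v)+u(\nabla v)=d(t\langle u,v\rangle)$ has residue zero. Hence $\res(\langle u,Dv\rangle dt)=\res(\langle D^*u,v\rangle dt)$ for every $D\in W$. Expand the left hand side of \eqref{f:change} as a convergent double series and collect equal powers of $\ve$. By Lemma \ref{lem:formal}.iii only the constant term survives.
\end{proof}

\begin{theorem}\label{thm:rec}
Let $M$ be any $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR$. The Iwasawa pairing extends uniquely to an $\cS(\Gamma)$-$\iota$-sesquilinear pairing $\check M_\cS^{\psi=0}\times M_\cS^{\psi=0}\to\cS(\Gamma)$, and for all $x$, $y$ we have
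\[
\frac{q-1}q\{\nabla x,y\}^0_{Iw}=[x,y]_M .
\]
\end{theorem}
\begin{proof}
First let $x\in\check M^{\psi=0}$ and $y\in M^{\psi=0}$. Put
\[
g:=\frac{q-1}q\{x,y\}^0_{Iw}\in\cR(\Gamma),\qquad g':=\sigma_{-1}\cdot(\fM^{-1}x,\fM^{-1}y)\in\cS(\Gamma).
\]
Choose a large $\nu$ such that $g$ lies in $\Lambda:=\cO(e_\nu^{-1}\bB_{[r,1)})$ and $x,y$ are defined on $[\pi^\nu]^{-1}\bB_{[r,1)}$. Let $C=\{|Z|=r\}$ and let $n\geq\nu$ be large. For any $f\in\Lambda$ the element $fx$ is again defined on $[\pi^\nu]^{-1}\bB_{[r,1)}$, and the action of $f$ commutes with restriction to $[\pi^n]^{-1}C$. Both facts come from the construction of $\mathcal F$. Hence \eqref{f:Iw} and Lemma \ref{lem:local} give
\[
\varrho_n(fg)=\frac{q-1}q\res\big((fx)(y)\big)=\varrho_n(fg')\qquad\text{for all }f\in\Lambda .
\]
By \eqref{f:dec} the ring $\Lambda$ is dense in $\cO(e_n^{-1}C)$, as $e_n^{-1}C$ is the preimage of a circle under $e_\nu$. On $\cO(e_n^{-1}C)$ the form $\varrho_n(ff')$ is nondegenerate, because residues detect Laurent coefficients. So $g=g'$ on $e_n^{-1}C$ for all large $n$, and Lemma \ref{lem:id} yields
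\begin{equation}\label{f:main}
\frac{q-1}q\{x,y\}^0_{Iw}=\sigma_{-1}\cdot(\fM^{-1}x,\fM^{-1}y).
\end{equation}
The right hand side is defined and sesquilinear on $\check M_\cS^{\psi=0}\times M_\cS^{\psi=0}$. It thus provides the extension, which is unique by Theorem \ref{thm:Mellin}.iii. Now multiply \eqref{f:main} by $w$, which acts as $\nabla$.
\end{proof}

The proof does not use the residue identity \cite[Thm.\ 4.5.12]{SV} on which \eqref{f:SV} rests. That identity is recovered as the case $M=\cR$.

\begin{remark}\label{rem:an}
If $M$ is any $(\varphi_L,\Gamma_L)$-module for which the $\Gamma$-action on $M^{\psi=0}$ extends to a separately continuous action of $\cR(\Gamma)$, then $M$ is $L$-analytic. So Theorem \ref{thm:rec} covers every module for which \eqref{f:Iw} has a meaning.
\end{remark}
\begin{proof}
Let $\nabla_a$ be the derived action of $a\in L=\operatorname{Lie}(\Gamma)$. The operator $\nabla_a-a\nabla_1$ is $\cR$-linear. It vanishes on $M^{\psi=0}$, since the corresponding element of $D(\Gamma,K)$ is zero. But $M^{\psi=0}\supseteq\eta(1)\varphi(M)$ generates $M$.
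\end{proof}

\subsection{Denominators and de Rham modules}\label{sec:dR}

In this subsection we \textbf{assume that $A=K=\Cp$}. At a zero $z$ of $t$ the completed local ring of $\bB$ is $\Cp[[t]]$; let $\hat M_z$ be the completed stalk of $M$. We call $M$ \emph{de Rham} if $\hat M_z[1/t]$ has a basis killed by $\partial$ for all zeros $z$ near the boundary. This is Berger's criterion \cite{Be}. Using $\varphi$ one sees that it is equivalent to require it at the finitely many zeros in $\bB_I$.

\begin{theorem}\label{thm:dR}
The following are equivalent.
\begin{itemize}
\item[i.] $M$ is de Rham.
\item[ii.] For some $k$, with $\mathfrak l:=\prod_{|j|\leq k}(w-j)$, we have $\fM(M^\times[1/\mathfrak l])=M^{\psi=0}[1/\mathfrak l]$.
\item[iii.] For each $x\in M^{\psi=0}$ there is a non-zero-divisor $d\in\cR(\Gamma)$ with $d\,\fM^{-1}(x)\in M^\times$.
\end{itemize}
If $\nabla M\subseteq tM$, then $\fM(M^\times)=M^{\psi=0}$.
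\end{theorem}
\begin{proof}
If $\nabla M\subseteq tM$, then $\partial$ is a bounded operator on $M(\bB_I)$. By the first expression in \eqref{f:E}, $E(\pi^n)$ is then an automorphism of $M(\bB_I)$ for large $n$. So \eqref{f:Mn} is an isomorphism for $U=\bB_I$ as well, and gluing gives the last assertion.

i.\ $\Rightarrow$ ii. We use Berger's module $N_{dR}$ \cite{Be}, whose construction we recall. Let $\hat N_z$ be the $\Cp[[t]]$-span of the horizontal sections at $z$. Every zero in $\bB_{[r,1)}$ is mapped into $\bB_I$ by a power of $[\pi]$. Hence there is a $k$ with $t^k\hat N_z\subseteq\hat M_z\subseteq t^{-k}\hat N_z$ for all $z$. Consider the finitely generated submodule
\[
N_0:=\sum_{j=0}^{2k}\cO(\bB_{[r,1)})\,\partial^j(t^kM_0)\ \subseteq\ t^{-k}M_0 .
\]
It equals $M_0$ away from the zeros of $t$. Its completed stalk at $z$ lies in $\hat N_z$ and contains $\partial^{2k}(t^{2k}\hat N_z)=\hat N_z$. Thus $N_0$ is the vector bundle with completed stalks $\hat N_z$. Checking on stalks we see that it defines an $L$-analytic $(\varphi_L,\Gamma_L)$-module $N$ with $\nabla N\subseteq tN$ and $t^kN\subseteq M\subseteq t^{-k}N$.

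We know that $\fM(N^\times)=N^{\psi=0}$. By \eqref{f:en} we have $M^\times[1/w]=N^\times[1/w]$. Since $(\nabla-j)t^jN\subseteq t^{j+1}N$, we also have $M^{\psi=0}[1/\mathfrak l]=N^{\psi=0}[1/\mathfrak l]$. This proves ii., and ii.\ obviously implies iii.

iii.\ $\Rightarrow$ i. The idea is that iii.\ forces parallel transport from $t$ to $t-\pi^n$ to be meromorphic, and this transport moves the singularities. The ring $R:=\cO(\bB_I)$ is a principal ideal domain. Let $m_1,\dots,m_s$ be a basis of $M(\bB_I)$. Take $\nu$ and then $n$ large, and put $\ve=\pi^n$ and $U=\bB_I\cap\bY_{\nu-n}$.

One $d$ works for a finite set of generators of $\mathcal F$. Replacing $d$ by its norm, we may assume that it is the pullback under $e_{n_0}$ of a nonzero element of $\cR$. Then $d$ has only finitely many zeros on $e_n^{-1}\bB_I$, so there it divides $e_n^*(g)$ for some $0\neq g\in R$. As $\fM_n^{-1}(\eta(1)\varphi^nm)=1\otimes_nE^{-1}m$, we conclude that
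\begin{equation}\label{f:mero}
gE^{-1}M(\bB_I)\subseteq M(\bB_I).
\end{equation}

By the estimates in the proof of Lemma \ref{lem:conv}, $T:=\exp(-\ve\partial)=\sum_k(-\ve/t)^k(\nabla)_k/k!$ is an automorphism of $M(U)$. It commutes with $\partial$. For $f\in R$ it satisfies $T(fm)=\tau(f)T(m)$, where $\tau:=\exp(-\ve\partial)$ is a ring automorphism of $R$ with $\tau(t)=t-\ve$.

By the same proof the $u_i:=E^{-1}m_i$ form a basis of $M(U)$. They are meromorphic on $\bB_I$ by \eqref{f:mero}, so they form a basis of $\operatorname{Frac}(R)\otimes M(\bB_I)$. Lemma \ref{lem:formal}.ii gives $Tu_i=t^{-1}E^{-1}(tm_i)$, which is meromorphic too. By semilinearity all $Tm_j$ are meromorphic. They are linearly independent over $R$, since $T$ is injective and $\tau$ is bijective. Write $t\partial m_j=\sum_ia_{ij}m_i$ with $a_{ij}\in R$ and apply $T$:
\[
\partial(Tm_j)=\sum_i\frac{\tau(a_{ij})}{t-\ve}\,Tm_i .
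\]
So in the basis $(Tm_j)$ the connection has no pole at the zeros $z$ of $t$ in $\bB_I$. By the formal Cauchy theorem $\hat M_z[1/t]$ has a horizontal basis.
\end{proof}

The pairings themselves have only algebraic denominators on $M[1/t]$, even if $\fM$ is not meromorphic.

\begin{corollary}\label{cor:question}
On $\check M[1/t]^{\psi=0}\times M[1/t]^{\psi=0}$ both pairings take values in the localization of $\cR(\Gamma)$ at the nonzero polynomials in $w$. If $M$ is de Rham, it suffices to invert the $w-j$ for $j\in\Z$. Already for $M=\cR$ all of these are needed.
\end{corollary}
\begin{proof}
Let $Q\neq0$ be a polynomial such that $Q(\nabla)$ kills the finite dimensional space $M(\bB_I)/t$. Modulo $t$ the operator $\nabla$ is linear over the functions, and it commutes with $\varphi$. So $Q(\nabla)M\subseteq tM$, and hence $Q(\nabla-j)t^jM\subseteq t^{j+1}M$ for all $j$. In the de Rham case the previous proof shows that $Q=\prod_{|j|\leq k}(X-j)$ will do. The same applies to $\check M$, and sesquilinearity gives the first two assertions. For $M=\cR$ the relation $(\nabla+j)(\eta(\pm1)t^{-j})=\pm\eta(\pm1)t^{1-j}$ gives
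\[
\frac{q-1}q\big\{\eta(1)t^{-k-1}dt,\ \eta(-1)t^{-k}\big\}^0_{Iw}=\prod_{|j|\leq k}(w-j)^{-1}
\]
by induction on $k$. The case $k=0$ is Prop.\ \ref{prop:cris} together with Theorem \ref{thm:rec}.
\end{proof}

\section{Application}\label{sec:app}

\subsection{The regulator map}

Let $A$ and $M$ be arbitrary again. We define regulator maps
\begin{align*}
\mathbf L&:=\fM^{-1}\circ(1-\tfrac\pi q\varphi):M^{\psi=1}\longrightarrow M_\cS^\times,\\
\check{\mathbf L}&:=\fM^{-1}\circ(1-\varphi):\check M^{\psi=q/\pi}\longrightarrow\check M_\cS^\times .
\end{align*}
For a crystalline representation the proof of Prop.\ \ref{prop:cris} identifies $M^\times_\cS$ with $\cS(\Gamma)\otimes_LD_{cris,L}$, and $\mathbf L$ is then given by the same formula as the regulator in \cite[\S5.1]{SV}. On the sources of these maps one has the pairing
\[
\{x,y\}_{Iw}:=\{(1-\varphi)x,\ (1-\tfrac\pi q\varphi)y\}^0_{Iw}.
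\]
By \cite[Cor.\ 5.2.20]{SV} it interpolates the local Tate pairings for every $L$-analytic Galois representation, crystalline or not. Formula \eqref{f:main} computes it.

\begin{theorem}\label{thm:PR}
For every $L$-analytic $M$, all $x\in\check M^{\psi=q/\pi}$ and all $y\in M^{\psi=1}$ we have
\[
\frac{q-1}q\{x,y\}_{Iw}=\sigma_{-1}\cdot\big(\check{\mathbf L}(x),\mathbf L(y)\big).
\]
\end{theorem}

\paragraph{The basic example.} Let $M=\cR v$ be attached to a character of $L^\times$ of weight $\kappa\in A$, so that $\nabla v=\kappa v$ and $\varphi(v)\in A^\times v$. Lemma \ref{lem:formal}.iii gives
\[
\fM^{-1}(\eta(1)v)=g_\kappa(w)\otimes_n\varphi^{-n}(v),\qquad g_\kappa(w):=\sum_{k\geq0}(-1)^kP_k(k-\kappa)w^{-k}.
\]
For an integer $\kappa\geq0$ we have $g_\kappa(w)=w^{-\kappa}(w)_\kappa$, as one sees from $v=t^\kappa$ and $t^\kappa\eta(1)=(\nabla)_\kappa\eta(1)$. Thus $g_\kappa$ interpolates the usual Gamma factors of Perrin-Riou's theory to arbitrary weights. For $x=\eta(1)v^*dt$ and $y=\eta(-1)v$ the right hand side of \eqref{f:main} is $g_{1-\kappa}(w)g_\kappa(-w)$.

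\subsection{Relation to the big exponential map}

Let $M$ be de Rham as in subsection \ref{sec:dR}. Then so is $\check M$. Let $N'\subseteq\check M[1/t]$ be the module attached to $\check M$ in the proof of Theorem \ref{thm:dR}, and choose $h\geq1$ with $t^hN'\subseteq\check M$. Following \cite{BF} and, in the cyclotomic case, \cite{Na}, the big exponential map is
\[
\operatorname{Exp}_h:=(\nabla)_h=t^h\partial^h:(N')^{\psi=q/\pi}\longrightarrow\check M^{\psi=q/\pi}.
\]

\begin{corollary}
For all $z\in(N')^{\psi=q/\pi}$ and $y\in M^{\psi=1}$ we have
\[
\frac{q-1}q\{\operatorname{Exp}_h(z),y\}_{Iw}=(w-1)\cdots(w-h+1)\,\big[(1-\varphi)z,\ (1-\tfrac\pi q\varphi)y\big]_M .
\]
\end{corollary}
\begin{proof}
Since $\nabla$ commutes with $\varphi$, this is Theorem \ref{thm:rec} for $x=(\nabla-1)\cdots(\nabla-h+1)(1-\varphi)z$.
\end{proof}

If $\check M$ comes from a crystalline representation $V^*(1)$, then $N'=\cR\otimes_LD_{cris,L}(V^*(1))$, and the map $\Omega_{V^*(1),h}$ of Berger and Fourquaux sends $(1-\varphi)z$ to $\operatorname{Exp}_h(z)$. By Prop.\ \ref{prop:cris} the case $h=1$ therefore gives \cite[Thm.\ 5.2.1]{SV}.

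\end{document}
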